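# Quantum zonal spherical functions are Macdonald polynomials: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter proved that the Weyl-invariant zonal spherical functions of a standard quantum symmetric pair with reduced restricted root system are Macdonald polynomials. We give a short proof that is the same in all types. Computing one matrix entry of the braiding in two ways gives a duality, and the duality gives a recurrence. An elementary argument shows that only Macdonald polynomials satisfy a recurrence of this shape. The proof uses no central elements, radial parts, rank one reduction or classification.

## 1. Introduction

Let $q$ be an indeterminate. Let $\mathbb K$ be the algebraic closure of $\mathbb C(q)$ inside the field of Puiseux series.

### Macdonald polynomials

Let $R$ be a reduced irreducible root system spanning a rational Euclidean space $\mathfrak a$. We write $\alpha_1,\dots,\alpha_r$ for its simple roots, $W$ for its Weyl group and $w_0$ for the longest element. The weight and root lattices are $P$ and $Q$, the dominant weights are $P^+$, and $Q^+=\sum\mathbb N\alpha_i$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$.

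Fix a $W$-invariant function $k:R\to\mathbb Q_{>0}$ and put
$$q_\alpha=q^{(\alpha,\alpha)/2},\qquad t_\alpha=q_\alpha^{k_\alpha},\qquad \rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha .$$
Then $(\rho,\alpha_i^\vee)=k_{\alpha_i}$ and $w_0\rho=-\rho$.

Let $\Lambda=\mathbb K[P]$, with basis $z^\gamma$. We view its elements as functions on $\mathfrak a$ by $z^\gamma(x)=q^{(\gamma,x)}$. By linear independence of characters, an element of $\Lambda$ that vanishes on $P^+$, or on $P^++\rho$, is zero.

Put $m_\lambda=\sum_{\gamma\in W\lambda}z^\gamma$. A family $(f_\lambda)_{\lambda\in P^+}$ is *triangular* if $f_\lambda\in m_\lambda+\sum_{\mu<\lambda}\mathbb K m_\mu$, where $\mu$ runs over $P^+$.

Macdonald's bilinear form on $\Lambda^W$ is
$$\langle f,g\rangle=\big[f\delta\cdot\overline{g\delta}\,\big]_0,\qquad \delta=\prod_{\alpha>0}\prod_{j\ge0}\frac{1-q_\alpha^jz^\alpha}{1-t_\alpha q_\alpha^jz^\alpha}.$$
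Here $\overline{z^\gamma}=z^{-\gamma}$, the symbol $[\ \cdot\ ]_\gamma$ denotes the coefficient of $z^\gamma$, and we compute in the domain $\bigcup_N\mathbb C[P]((q^{1/N}))$.

The *Macdonald polynomials* $P_\lambda$ of the pair $(R,R^\vee)$ form the unique triangular family with $\langle P_\lambda,m_\mu\rangle=0$ for $\mu<\lambda$ [M2]. Uniqueness holds because the Gram matrices of the $m_\mu$ are positive definite at $q=0$.

### Zonal spherical functions

We use the setting of [L3]. Let $(\mathfrak g,\mathfrak g^\theta)$ be an irreducible symmetric pair, with $\theta$ maximally split. Let $\beta_i$ be the simple roots of $\mathfrak g$, let $\Theta$ be the induced involution of $\mathfrak h^*$, and put $\tilde\gamma=(\gamma-\Theta\gamma)/2$. The nonzero $\tilde\beta$, for $\beta$ a root of $\mathfrak g$, form the irreducible restricted root system $\Sigma$. For $\sigma\in\Sigma$, let $\operatorname{mult}(\sigma)$ be the number of roots $\beta$ with $\tilde\beta=\sigma$.

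Let $U=U_q(\mathfrak g)$ over $\mathbb K$, with generators $E_i,F_i,K_\gamma$, counit $\epsilon$, antipode $S$ and coproduct
$$\Delta E_i=E_i\otimes1+K_{\beta_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\beta_i}+1\otimes F_i .$$
All modules are finite-dimensional of type 1, and $L(\lambda)$ is the simple module of highest weight $\lambda$.

The standard quantum analogue $B\subset U$ of $U(\mathfrak g^\theta)$ is generated by:

- $E_i$ and $F_i$, for $\Theta\beta_i=\beta_i$;
- $K_\gamma$, for $\gamma$ in the root lattice of $\mathfrak g$ with $\Theta\gamma=\gamma$;
- $(F_i+\tilde\theta(F_i))K_{\beta_i}$, for $\Theta\beta_i\ne\beta_i$, where $\tilde\theta(F_i)\in U$ is a certain vector of weight $-\Theta\beta_i$.

It is a left coideal: $\Delta B\subset U\otimes B$. Let $\mathcal B$ be the orbit of $B$ under the Hopf automorphisms of $U$ that fix every $K_\gamma$.

A vector $v$ is *$B$-invariant* if $bv=\epsilon(b)v$ for all $b\in B$, and $V^B$ is the space of such vectors in $V$. A functional $\zeta$ is *$B$-invariant* if $\zeta(bv)=\epsilon(b)\zeta(v)$ for all $b\in B$ and all $v$.

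Let $B_1,B_2\in\mathcal B$. Take the matrix coefficient of $L(\lambda)$ formed from a $B_1$-invariant functional and a $B_2$-invariant vector. Restrict it to the $K_\gamma$, and scale it so that $z^\lambda$ has coefficient 1. As $\lambda$ varies, these functions form the *zonal spherical family* of $(B_1,B_2)$.

**Theorem A** (Letzter [L3, Theorem 8.2]). *Assume that $\Sigma$ is reduced. Put $R=2\Sigma$ and $k_{2\sigma}=\frac12\operatorname{mult}(\sigma)$. There is exactly one $W$-invariant zonal spherical family associated with $\mathcal B$. It is the family $(P_\lambda)_{\lambda\in P^+}$ of Macdonald polynomials with parameters*
$$q_{2\sigma}=q^{2(\sigma,\sigma)},\qquad t_{2\sigma}=q^{\operatorname{mult}(\sigma)(\sigma,\sigma)}\qquad(\sigma\in\Sigma).$$

The arXiv version of [L3] prints an extra factor $(\beta,\beta)/2$, where $\tilde\beta=\sigma$, in the second exponent. This changes nothing when $(\beta,\beta)=2$. In general the factor must be omitted, as it is in the entries CI and FI of the appendix to [L3].

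### Previous proofs

Koornwinder [K] treated $\mathfrak{sl}_2$. Noumi [N], Noumi and Sugitani [NS], and others treated classical pairs case by case.

Letzter's general proof [L3] runs to sixty pages. It constructs radial parts from quantum Iwasawa decompositions and computes Casimir elements in rank one. It then glues the rank one answers using Verma-like modules over an associated graded algebra. Finally it finds elements of the centralizer of $B$ that act by Macdonald's operators, which needs a separate construction in types EIV, EVII and EIX.

The most recent proof I know is Schlösser's [S]. It reworks the same method, taking the centralizer elements from Letzter's Harish-Chandra theorem [L4]. It also extends the result to nonstandard and nonreduced cases, except for FII, which Han [H] then treated. Those extensions lie outside Theorem A and are not considered here.

### What is new

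We replace all of that machinery by two statements. The first is a duality for spherical functions, obtained directly from the braiding (Proposition 3). The second is the following characterization of Macdonald polynomials, which does not involve quantum groups.

Let $\pi$ be the dominant short root of $R$, where all roots count as short if $R$ is simply laced. Put $\Omega=W\pi\cup\{0\}$.

**Theorem B.** *Let $R$ and $k$ be arbitrary as above, and let $(\varphi_\lambda)$ be a triangular family. Suppose that*
$$e(\lambda)\,\varphi_\lambda(\mu+\rho)=\sum_{\nu\in\Omega}a_\nu(\mu)\,\varphi_\lambda(\mu+\nu+\rho)\qquad(\lambda,\mu\in P^+),\tag{1}$$
*where $e:P^+\to\mathbb K$ is not constant and the scalars $a_\nu(\mu)$ vanish whenever $\mu+\nu\notin P^+$. Then $\varphi_\lambda=P_\lambda$ for all $\lambda$.*

Neither $e$ nor the $a_\nu(\mu)$ need to be known. For this reason no explicit computation in $U$ is required.

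Several ideas have precedents:

- Etingof and Kirillov [EK] derived Macdonald's symmetry identity in type A from the braiding, using traces of intertwiners.
- Passing between Pieri rules and difference equations by duality goes back to Koornwinder; see [M1, VI.6].
- Theorem B is in the spirit of Leonard's one-variable theorem [Le].
- Describing operators by the zeros and poles of their coefficients is familiar from [GKV].
- The last step of Section 4 is Macdonald's self-adjointness argument [M2], included for completeness.

## 2. What is quoted

In Sections 2 and 3, $R$ and $k$ are as in Theorem A. Thus $\rho$ is the projection to $\mathfrak a$ of the half sum of the positive roots of $\mathfrak g$. For $x\in\mathfrak a$, let $K_x$ act on vectors of weight $\gamma$ by $q^{(x,\gamma)}$.

We quote three foundational facts about $B$. They predate [L3], which also takes them as input. No result of [L3] is used.

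**(F1)** $B$ acts semisimply on each $L(\lambda)$ ([L1, Theorem 7.6 and §2]; see also [L2, Theorem 3.1]).

**(F2)** $L(\lambda)^B$ has dimension one if $\lambda\in P^+$, and is zero for all other highest weights [L2, Theorem 3.4].

For $\lambda\in P^+$, let $\xi_\lambda$ span $L(\lambda)^B$. By (F1) and (F2) there is a unique $B$-invariant functional $\xi_\lambda^*$ with $\xi^*_\lambda(\xi_\lambda)=1$.

**(F3)** The function $x\mapsto\xi_\lambda^*(K_{x+\rho}\,\xi_\lambda)$ is a nonzero multiple of an element $\varphi_\lambda\in\Lambda^W$ in which $z^\lambda$ has coefficient 1 [L2, Lemma 4.1, Theorem 5.3, Corollary 5.4].

In other words, the zonal spherical family of $(B,K_\rho BK_{-\rho})$ is $W$-invariant. To illustrate the conventions, take $\mathfrak g=\mathfrak{sl}_2$ with root $\beta$ and $(\beta,\beta)=2$. Then $\xi_\beta^*(K_x\xi_\beta)$ is proportional to $z^\beta+q^2z^{-\beta}$, which becomes symmetric after the shift by $\rho=\beta/2$.

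We also use the braiding. For modules $V,V'$ there is a $U$-isomorphism $c:V\otimes V'\to V'\otimes V$ such that
$$c(v\otimes v')\in q^{(\gamma,\gamma')}\,v'\otimes v+\sum_{\beta>0}V'_{\gamma'+\beta}\otimes V_{\gamma-\beta}\qquad(v\in V_\gamma,\ v'\in V'_{\gamma'}).\tag{2}$$
Here $\beta$ runs over the nonzero sums of positive roots of $\mathfrak g$. The map $c$ is the inverse of the isomorphism in [J, Theorem 7.3].

**Lemma 1.** *Let $\lambda\in P^+$.*

1. *The lowest weight of $L(\lambda)$ is $w_0\lambda$, and $\xi_\lambda$ has nonzero components of weights $\lambda$ and $w_0\lambda$.*
2. *All weights occurring in $\xi_\lambda$ lie in $\lambda-Q^+$. In particular, $(\varphi_\lambda)$ is triangular.*
3. *The family $(\varphi_\lambda)$ is the only $W$-invariant zonal spherical family associated with $\mathcal B$.*

*Proof.* (1) By (F3), both $z^\lambda$ and $z^{w_0\lambda}$ occur in $\varphi_\lambda$, so both components are nonzero. The weight $w_0\lambda$ of $L(\lambda)$ has the same length as $\lambda$, so it is extremal. It is antidominant for $\mathfrak g$ because $(\beta_i,w_0\lambda)=(\tilde\beta_i,w_0\lambda)\le0$. Hence it is the lowest weight.

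(2) Let $\gamma$ be a weight occurring in $\xi_\lambda$. Invariance under the torus generators of $B$ gives $\gamma=\tilde\gamma$, so $\lambda-\gamma\in\mathbb N\Sigma^+$.

Grade $L(\lambda)$ by $\mathbb Z\Sigma/2\mathbb Z\Sigma$, giving the weight space of weight $\gamma'$ the degree $\tilde\gamma'-\lambda$. The weights $-\beta_i$ and $-\Theta\beta_i$ project to $-\tilde\beta_i$ and $\tilde\beta_i$. Hence $b-\epsilon(b)$ is homogeneous for each generator $b$ of $B$, and the line $L(\lambda)^B$ is homogeneous. Its degree is zero by (1). Therefore $\lambda-\gamma\in2\mathbb N\Sigma^+=Q^+$.

(3) A Hopf automorphism fixing the $K_\gamma$ rescales each $E_i$ and $F_i$ by mutually inverse scalars. So every zonal spherical family arises from $(\varphi_\lambda)$ by a substitution $z^{\lambda-\gamma}\mapsto\chi(\gamma)z^{\lambda-\gamma}$, where $\chi$ is a character of $Q$ independent of $\lambda$.

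For a fundamental weight $\omega_i$ of $R$, both $z^{\omega_i}$ and its reflection $z^{\omega_i-\alpha_i}$ have coefficient 1 in $\varphi_{\omega_i}$. If the new family is $W$-invariant, this forces $\chi(\alpha_i)=1$ for all $i$. ∎

## 3. Duality and the recurrence

Let $V^\vee$ be the dual of $V$ as a left module, with $(a\eta)(v)=\eta(S(a)v)$.

**Lemma 2.** *We have $V^B\otimes V'^B\subset(V\otimes V')^B$. Moreover, let $u\in(V\otimes V')^B$, let $\zeta$ be a $B$-invariant functional on $V'$, and let $\eta\in(V^\vee)^B$. Then*
$$(1\otimes\zeta)u\in V^B,\qquad(\eta\otimes1)u\in V'^B .$$

*Proof.* For $b\in B$ write $\Delta b=\sum b_{(1)}\otimes b_{(2)}$ with $b_{(2)}\in B$. The identity $\sum b_{(1)}\epsilon(b_{(2)})=b$ gives the first assertion. It also shows that $1\otimes\zeta$ is a $B$-module map, which gives the second. Finally,
$$(1\otimes b)u=\sum\big(S(b_{(1)})\otimes1\big)\,\Delta(b_{(2)})\,u=(S(b)\otimes1)u .$$
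Applying $\eta\otimes1$ gives the third. ∎

Let $\mu\in P^+$. By Lemma 1(1), $L(\mu)^\vee\cong L(-w_0\mu)$. So $(L(\mu)^\vee)^B$ is spanned by a vector $\eta_\mu$ whose component of lowest weight $-\mu$ is nonzero. Define
$$\psi_\mu(x)=\eta_\mu(K_x\xi_\mu).$$
By Lemma 1, $\psi_\mu\in z^\mu\,\mathbb K[Q]$, and $z^\mu$ occurs in $\psi_\mu$.

**Proposition 3 (duality).** *We have $\psi_\mu(0)\neq0$. If $\eta_\mu$ is scaled so that $\psi_\mu(0)=1$, then*
$$\varphi_\lambda(\mu+\rho)=\varphi_\lambda(\rho)\,\psi_\mu(\lambda)\qquad(\lambda,\mu\in P^+).$$

*Proof.* The vector $u=c(\xi_\lambda\otimes\xi_\mu)\in L(\mu)\otimes L(\lambda)$ is $B$-invariant. By Lemma 2 and (F2), there are scalars $s,s'$ with
$$(1\otimes\xi_\lambda^*)u=s\,\xi_\mu,\qquad(\eta_\mu\otimes1)u=s'\,\xi_\lambda .$$

The correction terms in (2) raise the weight in $L(\mu)$ and lower it in $L(\lambda)$. They therefore do not contribute to the following two components of $u$:

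- the component in $L(\mu)_{w_0\mu}\otimes L(\lambda)$, which is $(\xi_\mu)_{w_0\mu}\otimes K_{w_0\mu}\xi_\lambda$;
- the component in $L(\mu)\otimes L(\lambda)_\lambda$, which is $K_\lambda\xi_\mu\otimes(\xi_\lambda)_\lambda$.

By Lemma 1(1), it follows that $s=\xi^*_\lambda(K_{w_0\mu}\xi_\lambda)$ and $s'=\psi_\mu(\lambda)$. Computing $(\eta_\mu\otimes\xi_\lambda^*)u$ in both ways gives
$$\xi^*_\lambda(K_{w_0\mu}\xi_\lambda)\,\psi_\mu(0)=\psi_\mu(\lambda).$$
Since $\psi_\mu$ does not vanish identically on $P^+$, we get $\psi_\mu(0)\ne0$.

By (F3), $\xi^*_\lambda(K_x\xi_\lambda)=C\varphi_\lambda(x-\rho)$ for some constant $C$. As $\varphi_\lambda$ is $W$-invariant and $w_0\rho=-\rho$, we have $\xi^*_\lambda(K_{w_0\mu}\xi_\lambda)=C\varphi_\lambda(\mu+\rho)$. Taking $\mu=0$ gives $C\varphi_\lambda(\rho)=1$, and the formula follows. ∎

From now on $\psi_\mu(0)=1$.

**Lemma 4 (Pieri rule).** *There are scalars $a_\nu(\mu)$ such that*
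$$\psi_\pi\psi_\mu=\sum_{\nu\in\Omega,\ \mu+\nu\in P^+}a_\nu(\mu)\,\psi_{\mu+\nu}.$$

*Proof.* Put $V=L(\pi)\otimes L(\mu)$. Then
$$(\psi_\pi\psi_\mu)(x)=(\eta_\pi\otimes\eta_\mu)\big(K_x(\xi_\pi\otimes\xi_\mu)\big).$$
By Lemma 2, the vector $\xi_\pi\otimes\xi_\mu$ lies in $V^B$. Since $V^\vee\cong L(\mu)^\vee\otimes L(\pi)^\vee$, the functional $\eta_\pi\otimes\eta_\mu$ lies in $(V^\vee)^B$.

Decompose $V$ into simple modules. Each has the form $L(\mu+\nu)$ with $\nu$ a weight of $L(\pi)$, so $|\nu|\le|\pi|$. By (F2), such a summand contributes a multiple of $\psi_{\mu+\nu}$ if $\mu+\nu\in P^+$, and nothing otherwise. Every $\psi_\kappa$ is homogeneous for the grading of $\Lambda$ by $P/Q$, so we may discard the terms with $\nu\notin Q$.

Write a remaining $\nu$ as a sum of as few roots of $R$ as possible. No two of these roots have negative inner product, since their sum would then be a root or zero. So $|\nu|^2$ is at least the sum of their squared lengths. Hence $\nu$ is zero or a short root. ∎

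**Proof of Theorem A from Theorem B.** Evaluate Lemma 4 at $\lambda$, multiply by $\varphi_\lambda(\rho)$ and apply Proposition 3. The result is (1) with $e(\lambda)=\psi_\pi(\lambda)$. This function is not constant, because $z^\pi$ occurs in $\psi_\pi$. The family $(\varphi_\lambda)$ is triangular by Lemma 1(2), so Theorem B gives $\varphi_\lambda=P_\lambda$. Uniqueness is Lemma 1(3). ∎

## 4. Proof of Theorem B

Let $T_\nu$ be the shift $T_\nu z^\gamma=q^{(\nu,\gamma)}z^\gamma$, so that $(T_\nu f)(x)=f(x+\nu)$. For $\nu\in W\pi$ put
$$N_\nu=\prod_{(\alpha,j)}(1-t_\alpha q_\alpha^jz^\alpha),\qquad M_\nu=\prod_{(\alpha,j)}(1-q_\alpha^jz^\alpha),\qquad\Phi_\nu=N_\nu/M_\nu .$$
Both products run over the pairs $(\alpha,j)\in R\times\mathbb Z$ with $0\le j<(\nu,\alpha^\vee)$.

Define a linear operator $D$ on $\Lambda^W$ by $D\varphi_\lambda=e(\lambda)\varphi_\lambda$. By triangularity,
$$Dm_\lambda\in\sum_{\mu\le\lambda}\mathbb K m_\mu.\tag{3}$$
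We show that $D$ is a difference operator, and then determine its coefficients from their growth, zeros and poles. Recall that $\Lambda$ is a unique factorization domain.

### Step 1. $D$ is a difference operator

Put $\mathcal S=\Lambda\otimes_{\mathbb K}\Lambda^W$. Extend $D$ and $T_\nu$ to $\Lambda$-linear maps $\mathcal S\to\Lambda$ by
$$D(g\otimes f)=g\,Df,\qquad T_\nu(g\otimes f)=g\,T_\nu f .$$
Each $T_\nu$ is a ring homomorphism. Since the $\varphi_\lambda$ span $\Lambda^W$, equation (1) gives
$$(DG)(\mu+\rho)=\sum_{\nu\in\Omega}a_\nu(\mu)\,(T_\nu G)(\mu+\rho)\qquad(G\in\mathcal S,\ \mu\in P^+).\tag{4}$$

For $\nu\in\Omega$ let $\mathcal S_\nu=\bigcap_{\kappa\in\Omega\setminus\{\nu\}}\ker T_\kappa$. On this ideal only one term of (4) survives.

Choose $\omega\in P$ such that the numbers $(\nu,\omega)$, for $\nu\in\Omega$, are distinct. For $\kappa\in\Omega$ put
$$G_\kappa=\prod_{\gamma\in W\omega}\big(q^{(\kappa,\omega)}z^\omega\otimes1-1\otimes z^\gamma\big).$$
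This is symmetric in the $z^\gamma$ of the second tensor factor, so it lies in $\mathcal S$. Its image
$$T_\nu G_\kappa=\prod_{\gamma\in W\omega}\big(q^{(\kappa,\omega)}z^\omega-q^{(\nu,\gamma)}z^\gamma\big)\tag{5}$$
is zero exactly when $\nu=\kappa$. Hence $H_\nu=\prod_{\kappa\ne\nu}G_\kappa$ lies in $\mathcal S_\nu$, and $T_\nu H_\nu\ne0$. Put
$$A_\nu=DH_\nu/T_\nu H_\nu\in\operatorname{Frac}\Lambda,\qquad h=\prod_{\nu\in\Omega}T_\nu H_\nu .$$

By (4), $a_\nu(\mu)=A_\nu(\mu+\rho)$ whenever $h(\mu+\rho)\ne0$. So for every $G$, the Laurent polynomial $h^2\big(DG-\sum A_\nu T_\nu G\big)$ vanishes on $P^++\rho$. Therefore
$$D=\sum_{\nu\in\Omega}A_\nu T_\nu .$$

The coefficients of such an expression are unique, as one sees by applying it to $H_\nu$. In particular they do not depend on $\omega$. For $f\in\Lambda^W$ we have $w(Df)=Df$ and $w(T_\nu f)=T_{w\nu}f$, so uniqueness also gives $wA_\nu=A_{w\nu}$.

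In Steps 2 to 4 we fix $\nu\in W\pi$.

### Step 2. Growth

For $x\in\mathfrak a$ and $f\in\Lambda$, let $\deg_xf$ be the maximum of $(\gamma,x)$ over the exponents $\gamma$ of $f$, with $\deg_x0=-\infty$. This degree is additive on products, so it extends to fractions.

*Claim: $\deg_xA_\nu\le0$ for all $x\in\mathfrak a$.*

By (3), the exponents of $Dm_\lambda$ lie in the convex hull of $W\lambda$. Hence $\deg_xDf\le\deg_xf$ for all $f\in\Lambda^W$.

Replace $\omega$ by a $W$-conjugate for which $d=(\omega,x)$ is maximal, and let $n=(|\Omega|-1)\,|W\omega|$. Then $H_\nu$ is a sum of terms $g\otimes f$ with $f\in\Lambda^W$ and $\deg_xg+\deg_xf\le nd$. So $\deg_xDH_\nu\le nd$.

For $\kappa\neq\nu$, every factor in (5) contains $z^\omega$ with nonzero coefficient, and so has degree $d$. Thus $\deg_xT_\nu H_\nu=nd$, and the claim follows.

### Step 3. Zeros

*Claim: $N_\nu$ divides $DG$ for every $G\in\mathcal S_\nu$.*

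The factors $1-t_\alpha q_\alpha^jz^\alpha$ of $N_\nu$ are pairwise coprime, so it suffices to treat one of them. We make two reductions.

- Let $W$ act on the first tensor factor of $\mathcal S$. This action commutes with $D$, and $w\mathcal S_\nu=\mathcal S_{w\nu}$. So we may assume $\alpha=-\alpha_i$.
- The shifts preserve the total grading by $P/Q$, and so does $D$, by (3). So we may assume that $G$ is homogeneous. Then $DG=z^\gamma F(z^{\alpha_1},\dots,z^{\alpha_r})$ for some $\gamma\in P$ and some Laurent polynomial $F$.

Let $\mu\in P^+$ satisfy $(\mu,\alpha_i^\vee)=j$. Then $(\mu+\nu,\alpha_i^\vee)=j-(\nu,\alpha^\vee)<0$, so $a_\nu(\mu)=0$. By (4), $(DG)(\mu+\rho)=0$.

Now $z^{\alpha_l}(\mu+\rho)=t_{\alpha_l}q_{\alpha_l}^{(\mu,\alpha_l^\vee)}$ for each $l$. So $F$ vanishes when its $i$-th variable equals $t_\alpha q_\alpha^j$ and the other variables range independently over infinite sets. Hence $DG$ is divisible by $z^{\alpha_i}-t_\alpha q_\alpha^j$, which is a unit times $1-t_\alpha q_\alpha^jz^\alpha$.

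### Step 4. Poles

*Claim: the greatest common divisor of the ideal $T_\nu\mathcal S_\nu\subset\Lambda$ divides $M_\nu$.*

For $\kappa\in\Omega\setminus\{\nu\}$, let $d_\kappa$ be the greatest common divisor of the ideal $T_\nu(\ker T_\kappa)$. The ideal $T_\nu\mathcal S_\nu$ contains the product of these ideals. So it suffices to show that $\prod_\kappa d_\kappa$ divides $M_\nu$.

First, $d_\kappa$ is squarefree, because it divides (5), which is squarefree. Indeed, the factor of (5) with $\gamma=\omega$ is a unit. The others are, up to units, squarefree binomials $1-c_\gamma z^{\gamma-\omega}$. A line meets a sphere at most twice, so the exponents $\gamma-\omega$ are pairwise nonproportional. Hence these binomials are pairwise coprime.

Next, let $p$ be a prime factor of $d_\kappa$. For $f\in\Lambda^W$, the element $1\otimes f-T_\kappa f\otimes1$ lies in $\ker T_\kappa$. So $T_\nu f\equiv T_\kappa f\pmod p$.

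The invariants of a finite group separate its orbits. Hence two homomorphisms from $\Lambda$ to the field $\operatorname{Frac}(\Lambda/p)$ that agree on $\Lambda^W$ differ by an element $w\in W$. Applying this to $T_\nu$ and $T_\kappa$ gives
$$z^{\gamma-w\gamma}\equiv q^{(\kappa,w\gamma)-(\nu,\gamma)}\pmod p\qquad(\gamma\in P).\tag{6}$$

The characters of a torus that are constant on an irreducible hypersurface form a group of rank at most one. So $1-w$ has rank at most one. Also $w\ne1$, because $\nu\ne\kappa$. Therefore $w$ is the reflection $s_\alpha$ in some root $\alpha$.

Taking $\gamma\perp\alpha$ in (6) shows that $\nu-\kappa$ is a multiple of $\alpha$. Choose the sign of $\alpha$ so that the multiple is positive. Since $R$ is reduced, $\alpha$ is then determined by $\kappa$. Taking $\gamma\in P$ with $(\gamma,\alpha^\vee)=1$ in (6) shows that $p$ divides
$$1-q^{(\nu+\kappa,\alpha)/2}z^\alpha .$$
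So the squarefree element $d_\kappa$ is a unit or divides this binomial. There are two cases.

- If $\kappa=0$, then $\alpha=\nu$, and the binomial is $1-q_\nu z^\nu$. This is the factor of $M_\nu$ indexed by $(\nu,1)$.
- If $\kappa\in W\pi$, then $|\kappa|=|\nu|$. This forces $(\nu+\kappa,\alpha)=0$, $\kappa=s_\alpha\nu$ and $(\nu,\alpha^\vee)>0$. The binomial is $1-z^\alpha$, the factor of $M_\nu$ indexed by $(\alpha,0)$.

Different $\kappa$ give different factors of $M_\nu$, which proves the claim.

### Step 5. The operator

For $G\in\mathcal S_\nu$ we have $DG=A_\nu T_\nu G$. By Step 3, the fraction $A_\nu/N_\nu$ multiplies the ideal $T_\nu\mathcal S_\nu$ into $\Lambda$. By Step 4, its reduced denominator divides $M_\nu$. Hence $A_\nu/\Phi_\nu\in\Lambda$.

Clearly $\deg_x\Phi_\nu=0$ for all $x$. By Step 2, the Laurent polynomial $A_\nu/\Phi_\nu$ has degree at most zero in every direction, so it is a constant $C$. Since $wA_\nu=A_{w\nu}$ and $w\Phi_\nu=\Phi_{w\nu}$, this constant is the same for all $\nu\in W\pi$.

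The equation $D1=e(0)$ determines $A_0$, and we obtain
$$D=e(0)+C\,\mathcal E,\qquad\mathcal E=\sum_{\nu\in W\pi}\Phi_\nu\,(T_\nu-1).$$
Here $C\ne0$, because $e$ is not constant. So every $\varphi_\lambda$ is an eigenfunction of $\mathcal E$, which is Macdonald's quasi-minuscule operator.

### Step 6. Orthogonality

We first check that $\mathcal E$ is self-adjoint. The definition of $\delta$ gives $T_\pi\delta=\Phi_\pi\delta$. Since $\delta\bar\delta$ is $W$-invariant, for $f,g\in\Lambda^W$ we get
$$\frac{\langle\mathcal Ef,g\rangle}{|W\pi|}=\big[T_\pi(f\delta)\cdot\overline{g\delta}\,\big]_0-\big[\Phi_\pi\,\delta\bar\delta\,f\bar g\big]_0 .$$
The first term equals $\sum_\gamma q^{(\pi,\gamma)}[f\delta]_\gamma[g\delta]_\gamma$, so it is symmetric in $f$ and $g$. This sum converges $q$-adically, because $(\pi,\gamma)$ is bounded below on the exponents of $f\delta$. The second term is also symmetric, since applying the bar and then $s_\pi$ fixes $\Phi_\pi\delta\bar\delta$ and turns $f\bar g$ into $\bar fg$.

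Next we compute the eigenvalues. Expand $\Phi_\nu$ as a power series in the $z^{-\alpha_i}$. Its constant term is a power of $q$ with exponent
$$\sum_{\alpha>0}k_\alpha\max\{0,(\alpha,\nu)\}=(\rho,\nu)+\tfrac12\sum_{\alpha>0}k_\alpha|(\alpha,\nu)|=(\rho,\nu)+(\rho,\pi).$$
Comparing coefficients of $z^\lambda$ shows that the eigenvalue of $\mathcal E$ on $\varphi_\lambda$ is
$$q^{(\rho,\pi)}\sum_{\nu\in W\pi}\big(q^{(\nu,\lambda+\rho)}-q^{(\nu,\rho)}\big).$$

Since $q$ is an indeterminate, this eigenvalue determines the multiset of numbers $(\nu,\lambda+\rho)$. It therefore determines the sum of their squares. As $R$ is irreducible, that sum is a fixed positive multiple of $|\lambda+\rho|^2$. For dominant weights $\mu<\lambda$ we have
$$|\lambda+\rho|^2-|\mu+\rho|^2=(\lambda-\mu,\lambda+\mu+2\rho)>0 .$$
So $\varphi_\lambda$ and $\varphi_\mu$ have different eigenvalues, and $\langle\varphi_\lambda,\varphi_\mu\rangle=0$.

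By triangularity, $\langle\varphi_\lambda,m_\mu\rangle=0$ for all $\mu<\lambda$. Thus $\varphi_\lambda=P_\lambda$. This proves Theorem B, and with it Theorem A. ∎
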